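\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\curvesys}{\mathfrak{C}_{s,\alpha}}
\newcommand{\cart}{\mathcal{E}^{\beta,\gamma}(\nu)}
\newcommand{\str}{\mathbf{E}^{\gamma}(\nu)}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Exact Rates of $\alpha$-Curvelets for Cartoon Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-curvelet of width $\lambda^{-1}$ has length $\lambda^{-\alpha}$. Earlier work describes how well these frames approximate cartoon-like functions for part of the parameter range, and leaves a gap between thresholding and best $N$-term approximation. We determine the order of both errors, up to constant factors, for every $\alpha\le1$, every edge regularity $C^\beta$ and every regularity $C^\gamma$ of the smooth parts. The two orders always agree. For $\gamma=\beta$ the squared error is $N^{-r}$, where $1/r$ equals $(1+|\alpha-\beta|)/\beta$ if $\beta\le1$, equals $1/\beta+|\alpha-1/\beta|$ if $1\le\beta\le2$, and equals $\max\{\alpha,1-\alpha\}$ if $\beta\ge2$. A logarithmic factor, which we also determine, occurs only for $\alpha=1/\beta$ with $1<\beta\le2$. In particular, edges of H\"older exponent $\beta<1$ are approximated at the optimal rate $N^{-\beta}$ by the choice $\alpha=\beta$. For straight edges we obtain the exact order as well, and no logarithm occurs. The lower bounds place no restriction on the coefficients or on the search depth.
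\end{abstract}

\begin{center}
{\it Keywords:} Cartoon Images, Nonlinear Approximation, Curvelets, Anisotropic Scaling, $\alpha$-Molecules.\\[2pt]
{\it MSC:} 41A25, 41A30, 42C40.
\end{center}

\section{Introduction}

An image that is smooth apart from jumps along curves has a short expansion in a dictionary whose elements fit these curves. In the family of $\alpha$-curvelet frames, the shape of the elements is set by a single parameter. This article computes what a given choice of that parameter achieves on a given class of images. All rates refer to the squared $L^2$-error.

\subsection{Approximation of Image Data by $\alpha$-Scaled Systems}

The standard model for such images is the class of cartoon-like functions, which are $C^\beta$ away from a $C^\beta$ edge. Donoho's hypercube argument \cite{Don01} shows that no dictionary approximates this class at a polynomial rate better than $N^{-\beta}$, provided that the search depth is polynomial; see \cite[Thm.~3.2]{Sch16}. For $\beta=2$, Cand\`es and Donoho \cite{CD04} reached $N^{-2}(\log N)^3$ by thresholding curvelet coefficients. The same bound holds for shearlets \cite{GL07,KL11}. Grohs, Keiper, Kutyniok and Sch\"afer \cite{GKKS16a} introduced $\alpha$-curvelets and proved the bound $N^{-\beta}(\log N)^{1+\beta}$ for $1<\beta\le2$ and $\alpha=1/\beta$. Up to a factor $N^\varepsilon$, this extends to $\alpha$-molecules \cite{GKKS16b} and to synthesis by $\alpha$-shearlets \cite{VP17}. Straight edges are the domain of ridgelets \cite{C01,GO16}, which correspond to $\alpha=0$.

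The work closest to ours is that of Sch\"afer \cite{Sch16}, who studied what happens when $\alpha$ is not matched to $\beta$. For the indicator function of a disc he proved two lower bounds \cite[Thms.~3.9 and 3.11]{Sch16}:
\begin{equation}\label{eq:old}
N^{-1/(1-\alpha)}\ \text{ for best $N$-term approximation }(\alpha<1),\qquad
N^{-1/\max\{\alpha,1-\alpha\}}\ \text{ for thresholding.}
\end{equation}
For straight edges, integer regularity $\gamma$ and $\alpha\in[0,1)$, he proved the upper bound $N^{-\gamma}(\log N)^{1+\gamma}$ if $\alpha\le1/\gamma$, and $N^{-1/\alpha}$ otherwise \cite[Thm.~4.1]{Sch16}. These results do not decide whether freely chosen coefficients beat thresholding for $\alpha>\frac12$, or whether \eqref{eq:old} is attained for $\alpha<\frac12$. Nor do they give the rate for edges rougher than $C^{1/\alpha}$.

\subsection{Outline and Contribution}

Section~\ref{sec:frame} recalls the frame. Section~\ref{sec:general} contains the main result, Theorem~\ref{thm:main}, which gives the exact order of approximation for all parameters. If edges and regions are both $C^\beta$, the exponent $r$ of the rate $N^{-r}$ is as follows.
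\[
\begin{array}{c|c|c}
\text{regularity} & 1/r & \text{best }\alpha\\ \hline
0<\beta\le1 & (1+|\alpha-\beta|)/\beta & \beta\\
1\le\beta\le2 & 1/\beta+|\alpha-1/\beta| & 1/\beta\\
\beta\ge2 & \max\{\alpha,1-\alpha\} & 1/2
\end{array}
\]
Theorem~\ref{thm:smooth} shows that the second bound in \eqref{eq:old} holds for arbitrary coefficients and is attained, for every bounded smooth domain. Section~\ref{sec:straight} settles the case of straight edges, and Section~\ref{sec:disc} draws conclusions for other $\alpha$-scaled systems.

As in \cite{Sch16}, the lower bounds are obtained on those parts of the frequency plane where only one window is active. There an $N$-term approximant is an exponential sum. The additional ingredient is the classical fact, going back to Prony and Kronecker, that exponential sums generate Hankel and Toeplitz operators of low rank. We combine it with the Eckart--Young argument \cite{EY36}; see \cite{CC26} for a use of these tools in another setting. The upper bounds use localization to fragments in the spirit of \cite{CD04}, after a Littlewood--Paley decomposition of the edge curve.

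\subsection{Notation}

We use $\widehat f(\xi)=\int f(x)\ee^{-2\pi i\langle x,\xi\rangle}dx$, and $M(D)$ is the Fourier multiplier with symbol $M$. Put $t_\pm=\max\{\pm t,0\}$. Multi-indices are written $\ba$, and $v^\perp$ is $v$ rotated by $\pi/2$. For integer $\beta$, the space $C^\beta$ consists of the functions with bounded continuous derivatives up to order $\beta$; otherwise it is the H\"older space. For $h:\R\to\R$ and a density $b$, the measure $b\,\delta_h$ is the image of $b(t)\,dt$ under $t\mapsto(h(t),t)$. Constants $c,C$ and those implied by $\lesssim$ and $\asymp$ may depend on the frame, on the parameters of the image class, and on the order of a derivative.

\section{The Frame of $\alpha$-Curvelets}\label{sec:frame}

Fix $s>0$ and $\alpha\in(-\infty,1]$, and let $\curvesys$ be the Parseval frame of \cite[Sec.~2]{Sch16}. At scale $j\ge0$ we write
\[
\lambda=\lambda_j=2^{js},\qquad A_j=\operatorname{diag}(\lambda,\lambda^\alpha).
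\]
For $j\ge1$ let $\varphi_j=\pi2^{-\lfloor js(1-\alpha)\rfloor-1}\asymp\lambda^{\alpha-1}$. There are $\pi/\varphi_j$ wedges $J=(j,\ell)$ at this scale, with $-\pi/2\le\ell\varphi_j<\pi/2$, and we put $|J|=j$ and $\lambda_J=\lambda_j$. Let $R_J$ be the rotation by $\ell\varphi_j$ and $v_J=R_J^{-1}(1,0)$ the axis of $J$. Scale $0$ has a single tile, with $R_J=\mathrm{Id}$. The curvelets are given by
\[
\widehat\psi_{J,k}(\xi)=\lambda^{-(1+\alpha)/2}\,W_J(\xi)\,\ee^{2\pi i\langle k,A_j^{-1}R_J\xi\rangle},\qquad k\in\Z^2 .
\]
Only the following properties of the windows are used.
\begin{itemize}
\item[(W1)] The $W_J$ are even and nonnegative, and $\sum_JW_J^2=1$.
\item[(W2)] $W_J(\xi)=\widetilde W_j(A_j^{-1}R_J\xi)$, where the $\widetilde W_j$ are bounded in $C^\infty$ and supported in $[-\frac12,\frac12]^2$. For $j\ge1$ we have $|\zeta_1|\ge c$ on $\supp\widetilde W_j$.
\item[(W3)] There are $0<a_1<a_2$ such that, for $j\ge1$, $W_J=1$ on the \emph{core} $\{a_1\lambda\le|\xi|\le a_2\lambda,\ \angle(\xi,v_J)\le\varphi_j/4\}$. By (W1), all other windows vanish there.
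\end{itemize}
The supports at scale $j$ have bounded overlap. On their union $\cC_j$ we have $|\xi|\le\lambda$, and $|\xi|\gtrsim\lambda$ if $j\ge1$.

Let $\widehat\Psi_J=W_J$ and $P_Jf=\Psi_J*f$. By (W2),
\begin{gather}
|\Psi_J(x)|+\lambda^{-1}|\nabla\Psi_J(x)|\lesssim\lambda^{1+\alpha}(1+|A_jR_Jx|)^{-4},\label{eq:kernel}\\
\|P_Jf\|_\infty\lesssim\min\Big\{\|f\|_\infty,\ \lambda^{1+\alpha}\sup_{\supp W_J}|\widehat f|\Big\}.\label{eq:sup}
\end{gather}
Given $x_0\in\R^2$, put $F(\xi)=\ee^{2\pi i\langle x_0,\xi\rangle}\widehat u(\xi)$. A change of variables yields
\begin{equation}\label{eq:coef}
\langle u,\psi_{J,k}\rangle=\lambda^{(1+\alpha)/2}\,\widehat{F_J}(k+A_jR_Jx_0),\qquad F_J(\zeta):=\widetilde W_j(\zeta)\,F(R_J^{-1}A_j\zeta).
\end{equation}

We write $\theta(f)$ for the sequence of all coefficients $\langle f,\psi_{J,k}\rangle$, and $\theta_j(f)$ for its part at scale $j$. Let $\sigma_N(f)$ be the $L^2$-distance from $f$ to the set of all linear combinations of $N$ curvelets. Let $f_N$ be the approximant obtained by keeping the $N$ largest coefficients. For a sequence $\mathbf c$, let $t_N(\mathbf c)$ be the $\ell^2$-norm of what remains after its $N$ largest entries are removed. Since the frame is Parseval,
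\begin{equation}\label{eq:three}
\sigma_N(f)\le\|f-f_N\|_2\le t_N(\theta(f)).
\end{equation}

\section{Curvelet Approximation of General Cartoons}\label{sec:general}

\subsection{Cartoon-like Functions and Main Results}

\begin{definition}
Let $\beta,\gamma,\nu>0$. A set belongs to $\text{\sc Star}^\beta(\nu)$ if it is a translate of $\{|x|\le\rho(\arg x)\}$, where $\rho$ is a $2\pi$-periodic $C^\beta$ function with $\rho_0:=\min\rho\ge\nu^{-1}$ and
\[
|\rho^{(\lfloor\beta\rfloor)}(\varphi)-\rho^{(\lfloor\beta\rfloor)}(\varphi')|\le\nu\rho_0\,|\varphi-\varphi'|^{\beta-\lfloor\beta\rfloor}.
\]
If $\beta<1$ we also require $\rho_0\le\nu$. The class $\cart$ consists of the functions $f_1+f_2\chi_{\mathcal D}$, where $\mathcal D\in\text{\sc Star}^\beta(\nu)$ and $f_1,f_2$ are supported in $[-1,1]^2$ with $C^\gamma$-norm at most $\nu$.
\end{definition}

For $\gamma=\beta\ge1$ this is the class studied in \cite{Sch16}. For $\beta<1$ we have added the upper bound on $\rho_0$. Without it the H\"older constant of the edge with respect to length, which is of order $\nu\rho_0^{1-\beta}$, would be unbounded. In all cases $\rho/\rho_0$ is bounded in $C^\beta$ in terms of $\beta$ and $\nu$.

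Put $\beta_*=\min\{\beta,2\}$. Define the exponents of the edge and of the smooth parts by
\begin{equation}\label{eq:exponents}
\frac1{r_{\rm e}}=\begin{cases}(1+|\alpha-\beta|)/\beta,&\beta\le1,\\ 1/\beta_*+|\alpha-1/\beta_*|,&\beta\ge1,\end{cases}
\qquad\qquad r_{\rm s}=\frac{2\gamma}{2+\alpha_-}.
\end{equation}
Then $r_{\rm e}\le\beta_*$ and $r_{\rm s}\le\gamma$. If $\gamma\ge\beta$, then $1/r_{\rm e}\ge(1+\alpha_-)/\beta\ge1/r_{\rm s}$.

\begin{theorem}\label{thm:main}
Let $\alpha\le1$ and $s,\beta,\gamma>0$, and let $\nu\ge\nu_0(\beta)$ be sufficiently large. Put $r=\min\{r_{\rm e},r_{\rm s}\}$ and
\[
p=\begin{cases}1+\beta&\text{if }1<\beta<2,\ \alpha=1/\beta,\ \gamma\ge\beta,\\ 2&\text{if }\beta=2,\ \alpha=1/2,\ \gamma\ge2,\\ 0&\text{otherwise.}\end{cases}
\]
Then for $N\ge2$, with suprema taken over $f\in\cart$,
\[
\sup\sigma_N(f)^2\asymp\sup\|f-f_N\|_2^2\asymp\sup t_N(\theta(f))^2\asymp N^{-r}(\log N)^p .
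\]
The upper bounds hold for every $\nu>0$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $\alpha\le1$, and let $f=\chi_{\mathcal D}$ for a nonempty bounded domain $\mathcal D$ with $C^\infty$ boundary. Then, with constants depending on $\mathcal D$,
\[
\sigma_N(f)^2\asymp\|f-f_N\|_2^2\asymp N^{-1/\max\{\alpha,1-\alpha\}}.
\]
\end{theorem}

By \eqref{eq:three} it suffices to bound $\sigma_N$ from below and $t_N$ from above. We do this in the next two subsections.

\subsection{Approximation Bounds}

Put $\xi_J=\frac12(a_1+a_2)\lambda v_J$ and $B_J=R_J^{-1}A_j[-c_0,c_0]^2$. Fix $c_0>0$ so small that $\xi_J+2B_J$ lies in the core of $J$ whenever $|J|\ge1$. Since $\varphi_j\asymp\lambda^{\alpha-1}$ and $\alpha\le1$, there are constants $0<c_1<c_2$ and $0<\kappa\le\frac1{16}$ with
\[
\Gamma_J:=\{c_1\lambda\le|\xi|\le c_2\lambda,\ \angle(\xi,v_J)\le\kappa\varphi_j\}\subset\xi_J+B_J .
\]
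At each scale, the sectors $\Gamma_J$ occupy a fixed proportion of all directions.

\begin{lemma}\label{lem:rank}
Let $f\in L^2(\R^2)$ and $\tau>0$, and let $\cJ$ be a finite set of wedges of scales $j\ge1$. Put $\tau_J=\tau\lambda_J^{(1+\alpha)/2}$. Then
\[
\sigma_N(f)^2\ge\frac14\sum_{J\in\cJ}\int_{\Gamma_J}|\widehat f|^2-CN\tau^2-2\sum_{J\in\cJ}\int_{\{|P_Jf|>\tau_J\}}|P_Jf|^2 .
\]
\end{lemma}

\begin{proof}
Let $g$ be a combination of $N$ curvelets, of which $N_J$ belong to $J$. Fix $J\in\cJ$ and write $B=B_J$. For $F\in L^2$ let $T[F]$ be the operator on $L^2(B)$ with kernel $F(\xi_J+\xi-\eta)$. It depends only on the restriction of $F$ to $\xi_J+2B$. Its squared Hilbert--Schmidt norm is $\int|F(\xi_J+\zeta)|^2\,|B\cap(B+\zeta)|\,d\zeta$, so
\begin{equation}\label{eq:HS}
\frac{|B|}4\int_{\Gamma_J}|F|^2\le\|T[F]\|_{HS}^2\le|B|\int_{\xi_J+2B}|F|^2 .
\end{equation}
By (W3), $\widehat g$ is a combination of $N_J$ exponentials on $\xi_J+2B$. Each exponential gives an operator of rank one. The orthogonal projection $\Pi$ onto the range of $T[\widehat g]$ therefore has rank at most $N_J$, and
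\[
\|T[\widehat f-\widehat g]\|_{HS}^2\ge\|(1-\Pi)T[\widehat f]\|_{HS}^2=\|T[\widehat f]\|_{HS}^2-\|\Pi T[\widehat f]\|_{HS}^2 .
\]
Write $P_Jf=u+u'$, where $u$ is the restriction to $\{|P_Jf|\le\tau_J\}$. By (W3), $T[\widehat f]=T[\widehat u]+T[\widehat{u'}]$. The operator $T[\widehat u]$ is a compression of convolution with a translate of $\widehat u$, so its norm is at most $\|u\|_\infty\le\tau_J$. With \eqref{eq:HS} we get
\[
\|\Pi T[\widehat f]\|_{HS}^2\le2N_J\tau_J^2+2|B|\,\|u'\|_2^2 .
\]
Apply \eqref{eq:HS} to $\widehat f-\widehat g$ and to $\widehat f$, and divide by $|B|\asymp\lambda^{1+\alpha}$. Summing over the disjoint sets $\xi_J+2B_J$ proves the claim.
\end{proof}

We mostly use the case in which the last sum vanishes:
\begin{equation}\label{eq:test}
\sum_{J\in\cJ}\int_{\Gamma_J}|\widehat f|^2\gtrsim e,\quad
\max_{J\in\cJ}\frac{\|P_Jf\|_\infty^2}{\lambda_J^{1+\alpha}}\lesssim\frac em
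\qquad\Longrightarrow\qquad \sigma_N(f)^2\gtrsim e\ \text{ for }N\le cm .
\end{equation}
Suppose that the conclusion holds with $e\asymp\lambda_j^{-y}$ and $m\asymp\lambda_j^{x}$ for all large $j$, where $x,y>0$. By monotonicity in $N$ this gives the lower bound $N^{-y/x}$ for all $N$. Since $\sigma_{2N}(f-f')\le\sigma_N(f)+\sigma_N(f')$, we may test with fixed multiples of differences of cartoons. In this subsection $w\ge0$ denotes a fixed nonzero smooth bump, supported in a small neighbourhood of $0$, and $j$ is large.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:smooth}]
By Sard's theorem, the unit vectors $v$ such that $\partial\mathcal D$ has nonzero curvature wherever its normal is $\pm v$ form an open dense set. Locally on this set, the corresponding boundary points $y_i(v)$ are finite in number and depend smoothly on $v$. The angular derivative of $h_i(v)=\langle y_i(v),v\rangle$ is $\langle y_i(v),v^\perp\rangle$, so no two of the $h_i$ agree on an arc. Hence there is a closed arc $S$ of such vectors, within angle $\kappa$ of $(1,0)$, on which the $h_i$ are pairwise distinct.

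The divergence theorem and stationary phase \cite[Ch.~VIII]{Stein} give, uniformly for $v\in S$,
\[
\widehat f(tv)=t^{-3/2}\sum_ib_i(v)\,\ee^{-2\pi ith_i(v)}+O(t^{-5/2}),\qquad |b_i(v)|\asymp1 .
\]
It follows that $\int_{c_1\lambda}^{c_2\lambda}|\widehat f(tv)|^2\,t\,dt\gtrsim\lambda^{-1}$, because the cross terms contribute $O(\lambda^{-2})$.

For $\alpha<1$ let $\cJ$ consist of the wedges at scale $j$ whose windows are supported in the double cone over $S$. For $\alpha=1$ let $\cJ=\{(j,0)\}$. In both cases the sectors cover a fixed proportion of $S$, and \eqref{eq:sup} gives $\|P_Jf\|_\infty\lesssim\min\{1,\lambda^{\alpha-1/2}\}$. Thus \eqref{eq:test} applies with $e=\lambda^{-1}$ and $m=\lambda^{\max\{\alpha,1-\alpha\}}$.
\end{proof}

The next two lemmas use random choices from hypercubes of the kind introduced in \cite{Don01}.

\begin{lemma}\label{lem:lowsmooth}
The supremum of $\sigma_N(f)^2$ over all $f$ supported in $[-1,1]^2$ with $\|f\|_{C^\gamma}\le\nu$ is $\gtrsim N^{-r_{\rm s}}$.
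\end{lemma}

\begin{proof}
Let $u_n=\lambda^{-\gamma}w(\lambda\,\cdot-n)$ for $n\in\Z^2$ with $|n|\le\lambda/2$. Let $f=\sum\epsilon_nu_n$ with independent uniform signs, so that $\|f\|_{C^\gamma}\lesssim1$. Let $\cJ$ contain all wedges at scale $j$, and put $e=\lambda^{-2\gamma}$ and $m=\lambda^{2+\alpha_-}$. For $|\xi|\le\lambda$ we have $\mathbb E|\widehat f(\xi)|^2\gtrsim\lambda^{-2\gamma-2}$. The first sum in Lemma~\ref{lem:rank} therefore has expectation $\gtrsim e$.

By Cauchy--Schwarz, the disjointness of the supports, and \eqref{eq:kernel},
\[
V_J(x):=\sum_n|P_Ju_n(x)|^2\lesssim\lambda^{-2\gamma-2}\int_{|y|\le1}|\Psi_J(x-y)|^2dy\lesssim\lambda^{-2\gamma-2}\lambda^{1+2\alpha-\alpha_+}=\lambda^{1+\alpha}\frac em .
\]
Moreover, $\mathbb E|P_Jf|^4\le3V_J^2$ and $\sum_J\int V_J\le\mathbb E\|f\|_2^2\lesssim e$. Take $\tau^2=Le/m$. The last sum in Lemma~\ref{lem:rank} then has expectation at most $\sum_J3\tau_J^{-2}\int V_J^2\lesssim e/L$. For a large constant $L$ and $N\le cm$, some choice of signs gives $\sigma_N(f)^2\gtrsim e$.
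\end{proof}

\begin{lemma}\label{lem:teeth}
If $\beta<1$, then $\sup_{\cart}\sigma_N^2\gtrsim N^{-r_{\rm e}}$.
\end{lemma}

\begin{proof}
For integers $n$ with $|n/\lambda-\pi/2|\le\pi/8$, let $u_n$ be the indicator function of the tooth
\[
\big\{\tfrac12<|x|\le\tfrac12+c\lambda^{-\beta}w(\lambda\arg x-n)\big\}.
\]
For every choice of $\epsilon_n\in\{0,1\}$, the function $f=\sum\epsilon_nu_n$ is a difference of indicator functions of two sets in $\text{\sc Star}^\beta(\nu)$. Let $v_n$ be the unit vector of angle $n/\lambda$. The tooth has area $\asymp\lambda^{-1-\beta}$. It lies in a rectangle whose sides, along and across $v_n$, are small multiples of $\lambda^{-\beta}$ and $\lambda^{-1}$. Hence $|\widehat u_n(\xi)|\gtrsim\lambda^{-1-\beta}$ whenever $|\xi|\le\lambda$ and $|\langle\xi,v_n\rangle|\le\lambda^\beta$.

Let $\cJ$ consist of the wedges at scale $j$ whose axis is within angle $\pi/32$ of $(1,0)$. Their sectors have total area $\gtrsim\lambda^2$. Each point of these sectors satisfies the preceding conditions for $\gtrsim\lambda^\beta$ values of $n$. For independent uniform $\epsilon_n$ we have $\mathbb E|\widehat f|^2\ge\frac14\sum|\widehat u_n|^2$. So for some choice
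\[
\sum_{J\in\cJ}\int_{\Gamma_J}|\widehat f|^2\gtrsim\lambda^2\lambda^\beta\lambda^{-2-2\beta}=\lambda^{-\beta}.
\]
The support of $f$ lies in an annular arc of thickness $O(\lambda^{-\beta})$. Lines parallel to $v_J^\perp$ cross this arc transversally, so they meet it in length $O(\lambda^{-\beta})$. By \eqref{eq:kernel}, $\|P_Jf\|_\infty\lesssim\min\{1,\lambda^{\alpha-\beta}\}$. Now use \eqref{eq:test} with $e=\lambda^{-\beta}$ and $m=\lambda^{1+|\alpha-\beta|}$.
\end{proof}

For $1\le\beta\le2$ we perturb a flat piece of boundary. Given $E$ supported in $[-\frac18,\frac18]$, put
\[
f_E=\chi_{\{x_1<E(x_2)\}}-\chi_{\{x_1<0\}} .
\]
Fix a smooth convex domain in $(-1,0)\times(-1,1)$ whose boundary contains $\{0\}\times[-\frac14,\frac14]$. If $\|E\|_{C^\beta}$ is small, we may replace this segment by the graph of $E$. By the implicit function theorem, the resulting set lies in $\text{\sc Star}^\beta(\nu)$ for $\nu\ge\nu_0(\beta)$. So $f_E$ is a fixed multiple of a difference of two cartoons.

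Let $C_0$ be a large constant, specified in the next proof. Let $\Delta_\omega$ be the dilate of a fixed smooth Fourier multiplier on $\R$ whose symbol equals $1$ for $\omega/C_0\le|\xi|\le C_0\omega$ and vanishes unless $\omega/(2C_0)\le|\xi|\le2C_0\omega$.

\begin{lemma}\label{lem:ripple}
There are $c,C>0$ with the following property. Let $C\lambda^{\alpha_+}\le\omega\le c\lambda$ and $z>0$, and suppose that
\[
|\widehat E|\ge z\ \text{ on }[\omega-1,\omega+1],\qquad\|\Delta_\omega E\|_\infty\lesssim z,\qquad\lambda\|E\|_\infty^2\le cz .
\]
Then the hypotheses of \eqref{eq:test} hold for $f_E$ and a set of wedges at scale $j$, with $e=\lambda z^2$ and $m=\omega^2\lambda^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $S=\{\xi_1>0,\ |\xi_2-\omega|\le1\}$, and let $\cJ$ consist of the wedges at scale $j$ with $\Gamma_J\cap S\ne\emptyset$. Along a horizontal line in $S$, the angle of $\xi$ changes at speed $\asymp\omega/\lambda^2$ while $c_1\lambda\le|\xi|\le c_2\lambda$. It sweeps out an interval of length $\asymp\omega/\lambda$, which is large compared with $\varphi_j$. Hence $S\cap\bigcup\Gamma_J$ has area $\gtrsim\lambda$. For $|\xi|\le\lambda$,
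\[
\widehat f_E(\xi)=\int\ee^{-2\pi i\xi_2t}\int_0^{E(t)}\ee^{-2\pi i\xi_1y}\,dy\,dt=\widehat E(\xi_2)+O(\lambda\|E\|_\infty^2).
\]
This proves the first hypothesis.

For $J\in\cJ$, the second component of $v_J$ is $\asymp\omega/\lambda$. By (W2) there is a constant $C_0$ such that $\omega/C_0\le|\xi_2|\le C_0\omega$ on $\supp W_J$. Thus $P_J(E\delta_0)=P_J((\Delta_\omega E)\delta_0)$. By \eqref{eq:kernel}, the integral of $|\Psi_J|+\lambda^{-1}|\nabla\Psi_J|$ over any vertical line is $\lesssim\lambda^{1+\alpha}/\omega$. We apply this to $(\Delta_\omega E)\delta_0$ and, with the mean value theorem in $x_1$, to $f_E-E\delta_0$. The result is
\[
\|P_Jf_E\|_\infty\lesssim\big(\|\Delta_\omega E\|_\infty+\lambda\|E\|_\infty^2\big)\lambda^{1+\alpha}/\omega\lesssim z\lambda^{1+\alpha}/\omega ,
\]
which is the second hypothesis.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
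Lemma~\ref{lem:lowsmooth} gives $N^{-r_{\rm s}}$. For $\beta<1$, Lemma~\ref{lem:teeth} gives $N^{-r_{\rm e}}$. If $\beta\ge2$, or if $1\le\beta<2$ and $\alpha\ge1/\beta$, then $1/r_{\rm e}=\max\{\alpha,1-\alpha\}$, and the lower bound for a disc gives $N^{-r_{\rm e}}$.

Next let $1\le\beta<2$ and $\alpha<1/\beta$. Take $\omega=c\lambda^{1/\beta}$ and $E(t)=\varepsilon\lambda^{-1}w(t)\cos(2\pi\omega t)$ with a small constant $\varepsilon$. Then $\|E\|_{C^\beta}\lesssim\varepsilon$, and Lemma~\ref{lem:ripple} applies with $z\asymp\varepsilon/\lambda$. We get $e\asymp\lambda^{-1}$ and $m\asymp\lambda^{2/\beta-\alpha}=\lambda^{1/r_{\rm e}}$.

It remains to produce the logarithm for $1<\beta\le2$ and $\alpha=1/\beta$. Fix $a,b$ with
\[
\frac\beta{2\beta-1}<a<b<\frac{1+2a}3<1,
\]
and fix a large integer $Q\ge8C_0$. For large $n$, let $\omega_1<\dots<\omega_L$ be the powers of $Q$ in $[n^a,n^b]$, so that $L\asymp\log n$. Put $d=1$ if $\beta<2$, and $d=L^{-1/2}$ if $\beta=2$. We construct real trigonometric polynomials $G_1,\dots,G_L$ with these properties:
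\begin{itemize}
\item the frequencies of $G_k$ are multiples of $\omega_1$, with modulus in $[\omega_k/2,2\omega_k]$;
\item $\|G_k\|_\infty\lesssim d\omega_k^{-\beta}$, and the coefficient of $G_k$ at frequency $\omega_k$ has modulus $\asymp d\omega_k^{-\beta}$;
\item $\|\sum_kG_k\|_{C^\beta}\lesssim1$.
\end{itemize}
For $\beta<2$, take the terms $G_k=\omega_k^{-\beta}\cos(2\pi\omega_kt)$ of a Weierstrass series. For $\beta=2$ we use the classical bounded Riesz products (see \cite{Zyg})
\[
Z_k=\prod_{l<k}\big(1+id\cos(2\pi\omega_lt)\big),\qquad|Z_k|\le(1+d^2)^{L/2}\le2 .
\]
Each $Z_k$ has mean $1$ and frequencies of modulus at most $\omega_k/2$. Let $G_k$ have mean zero and satisfy
\[
G_k''=d\cos(2\pi\omega_kt)\operatorname{Re}Z_k=\operatorname{Im}(Z_{k+1}-Z_k).
\]
The frequency localization gives $\|G_k^{(i)}\|_\infty\lesssim d\omega_k^{i-2}$ for $i=0,1$, and $\sum G_k''=\operatorname{Im}Z_{L+1}$ is bounded. The three properties follow.

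Put $E=\varepsilon w\sum_kG_k$ with a small constant $\varepsilon$. For each $k$ choose a scale $\lambda\asymp(\omega_k^2/n)^\beta$. These scales are distinct if $Q$ is large. As $n\to\infty$ we have, uniformly in $k$,
\[
\frac{\omega_k}{\lambda^\alpha}\gtrsim n^{1-b}\to\infty,\qquad
\frac{\omega_k}\lambda\lesssim n^{\beta-a(2\beta-1)}\to0,\qquad
\frac{\lambda\|E\|_\infty^2}{d\omega_k^{-\beta}}\lesssim d\,n^{\beta(3b-2a-1)}\to0 .
\]
The frequencies of $\sum G_l$ are $n^a$-separated, and $\widehat w$ decays rapidly. So, up to errors smaller than any power of $n$, only the frequency $\omega_k$ contributes to $\widehat E$ on $[\omega_k-1,\omega_k+1]$, and only $G_k$ contributes to $\Delta_{\omega_k}E$. Lemma~\ref{lem:ripple} therefore applies with $z\asymp d\omega_k^{-\beta}$. It gives $e\asymp d^2n^{-\beta}$ and $m\asymp n$ for each $k$.

Taking the union of these $L$ sets of wedges in \eqref{eq:test}, we obtain $\sigma_N(f_E)^2\gtrsim Ld^2n^{-\beta}$ for $N\le cLn$. With $n\asymp N/\log N$, this is $N^{-\beta}(\log N)^{1+\beta}$ for $\beta<2$ and $N^{-2}(\log N)^2$ for $\beta=2$.
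\end{proof}

\subsection{Sparsity of Curvelet Coefficients}\label{ssec:sparse}

Given the target exponent $r>0$, fix $q\in(0,1]$ with $q<2/(1+r)$, and an integer $K>2/q$. If $r<1$ we take $q=1$.

\begin{definition}
A sequence $\mathbf c$ has \emph{type} $(m,e)$ if $\|\mathbf c\|_2^2\lesssim e$ and $\|\mathbf c\|_q^q\lesssim m^{1-q/2}e^{q/2}$.
\end{definition}

The model is a sequence with $m$ equal entries and energy $e$. A type remains valid if $m$ or $e$ is increased. A sum of sequences of types $(m,e_i)$ has type $(m,e)$ if $\sum e_i^{q/2}\lesssim e^{q/2}$.

\begin{lemma}\label{lem:sum}
There is $\delta>0$ such that, if $\mathbf c=\sum\mathbf c_i$ with $\mathbf c_i$ uniformly of type $(m_i,e_i)$, then
\[
t_N(\mathbf c)^q\lesssim N^{-rq/2}\sum_i(e_im_i^r)^{q/2}\min\{m_i/N,N/m_i\}^\delta .
\]
\end{lemma}

\begin{proof}
Let $\mathbf c'$ be the sum of the terms with $m_i>N$, and $\mathbf c''$ the sum of the others. By Stechkin's inequality $t_N(\mathbf c'')\le N^{1/2-1/q}\|\mathbf c''\|_q$ and since $q\le1$,
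\[
t_N(\mathbf c)^q\le\|\mathbf c'\|_2^q+N^{q/2-1}\|\mathbf c''\|_q^q\lesssim\sum_{m_i>N}e_i^{q/2}+\sum_{m_i\le N}e_i^{q/2}(m_i/N)^{1-q/2}.
\]
Take $\delta=\min\{rq/2,\,1-q(1+r)/2\}$.
\end{proof}

Call a family of sequences a \emph{chain} if its parameters $m$ are comparable to distinct terms of a geometric progression of fixed ratio. A single sequence is also a chain. Lemma~\ref{lem:sum} has the following consequence.
\begin{itemize}
\item[(S)] Let $\mathbf c$ be a sum of chains. Suppose that $em^r\lesssim\varepsilon_n$ along the $n$-th chain, and that $\sum\varepsilon_n^{q/2}\lesssim1$. Then $t_N(\mathbf c)^2\lesssim N^{-r}$.
\end{itemize}

We now determine the types of the basic building blocks. The hypotheses of the lemmas below may be checked in any Cartesian coordinates whose origin lies in a fixed ball. A multiplier $M$ is \emph{admissible} at scale $j$ if $|\partial^\ba M|\lesssim\lambda^{-|\ba|}$ on $\cC_j$ for all $\ba$.

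\begin{lemma}\label{lem:iso}
Let $u\in L^2$ be supported in a fixed ball.
\begin{itemize}
\item[(i)] If $M$ is admissible, then $\theta_j(M(D)u)$ has type $(\lambda^{2+\alpha_-},\|u\|_2^2)$.
\item[(ii)] If $\eta\ge1$ and $|\partial^\ba u|\lesssim\eta^{|\ba|}$ for all $\ba$, then $\theta(u)$ has type $(\eta^{2+\alpha_-},1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{eq:coef} with $x_0=0$ and $F=M\widehat u$, and put $\varrho(k)=1+|k_1|/\lambda+|k_2|/\lambda^{\alpha_+}$. The operators $\lambda^{-1}\partial_{\zeta_1}$ and $\lambda^{-\alpha_+}\partial_{\zeta_2}$ act boundedly on $\widetilde W_j$. On $F$ they act as directional derivatives with bounded coefficients. Parseval's identity for Fourier series and the bounded overlap give
\[
\sum_{|J|=j}\sum_k\varrho(k)^{2K}|\langle M(D)u,\psi_{J,k}\rangle|^2\lesssim e_j:=\sum_{|\ba|\le K}\int_{\cC_j}|\partial^\ba F|^2 .
\]
Also $\sum_{J,k}\varrho(k)^{-2Kq/(2-q)}\lesssim\lambda^{1-\alpha}\lambda^{1+\alpha_+}=\lambda^{2+\alpha_-}$. By H\"older's inequality, the sequence has type $(\lambda^{2+\alpha_-},e_j)$. In (i) we have $e_j\lesssim\|u\|_2^2$ by Plancherel. In (ii) we have $e_j\lesssim\min\{1,\eta/\lambda\}^n$ for every $n$. Summing over $j$ gives the $\ell^q$-bound in (ii), and the $\ell^2$-bound follows from the frame property.
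\end{proof}

\begin{lemma}\label{lem:needle}
Let $\lambda^\alpha\le\omega\le\lambda$, let $v$ be a unit vector, and put $F(\xi)=\ee^{2\pi i\langle x_0,\xi\rangle}\widehat u(\xi)$. Suppose that
\[
|(\omega\partial_v)^{n_1}(\lambda\partial_{v^\perp})^{n_2}F(\xi)|\le A\,(1+|\langle\xi,v\rangle|/\omega)^{-2K}\qquad(\xi\in\cC_j,\ n_1+n_2\le K).
\]
Then $\|\theta_j(u)\|_q^q\lesssim\omega\lambda^{-\alpha}\big(A\lambda^{(1+\alpha)/2}\big)^q$.
\end{lemma}

\begin{proof}
Put $D_J=1+\lambda|\langle v_J,v\rangle|/\omega$. By (W2) and $\lambda^\alpha\le\omega$, we have $1+|\langle\xi,v\rangle|/\omega\gtrsim D_J$ on $\supp W_J$. The operators $\lambda\partial_{v_J}$ and $\lambda^\alpha\partial_{v_J^\perp}$ are combinations of $\omega\partial_v$ and $\lambda\partial_{v^\perp}$ with coefficients at most $D_J$. So the function $F_J$ in \eqref{eq:coef} has $C^K$-norm $\lesssim AD_J^{-K}$, and
\[
|\langle u,\psi_{J,k}\rangle|\lesssim A\lambda^{(1+\alpha)/2}D_J^{-K}(1+|k+A_jR_Jx_0|)^{-K}.
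\]
Sum the $q$-th powers, using $Kq>2$ and $\sum_{|J|=j}D_J^{-2}\lesssim\omega\lambda^{-\alpha}$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\omega\ge\lambda^{\alpha_+}$, and let $B\in L^2(\R)$ be supported in a fixed bounded interval. Let $h_\tau,b_\tau\in C^\infty(\R)$ depend continuously on $\tau\in[0,1]$ and satisfy
\begin{gather*}
|h_\tau'|\lesssim1,\qquad|(h_\tau-h_0)^{(n)}|\lesssim\omega^n/\lambda\ \ (n=0,1),\qquad|h_\tau^{(n)}|\lesssim\omega^n/\lambda\ \ (n\ge2),\\
\sum_{n\le2K}\omega^{-n}|b_\tau^{(n)}|\le B .
\end{gather*}
Put $u=\int_0^1b_\tau\delta_{h_\tau}\,d\tau$. If $M$ is admissible, then $\theta_j(M(D)u)$ has type $\big(\omega\min\{\omega,\lambda\}\lambda^{-\alpha},\ \lambda\|B\|_2^2\big)$.
\end{lemma}

\begin{proof}
For each $\xi_1$, Plancherel's theorem in $\xi_2$ gives $\int|\widehat{b_\tau\delta_{h_\tau}}|^2d\xi_2=\|b_\tau\|_2^2$. Integrating over $|\xi_1|\le\lambda$ and using Minkowski's inequality in $\tau$ proves the $\ell^2$-bound.

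Take a smooth partition of unity $\{w_I\}$ at scale $1/\omega$, subordinate to $O(\omega)$ intervals $I$ with centres $t_I$. Let $u_I$ be the piece of $u$ with densities $w_Ib_\tau$. Put $x_0=(h_0(t_I),t_I)$, and write $(h_0'(t_I),1)=\ell_Iv$ with $|v|=1$ and $\ell_I\asymp1$. Then
\[
(h_\tau(t),t)-x_0=\ell_I(t-t_I)v+(y_\tau(t),0),\qquad|y_\tau^{(n)}|\lesssim\omega^n/\lambda\ \text{ on }I\quad(n\ge0),
\]
by Taylor's formula. Consequently
\[
\ee^{2\pi i\langle x_0,\xi\rangle}\widehat u_I(\xi)=\int_0^1\!\!\int w_I(t)b_\tau(t)\,\ee^{-2\pi i\xi_1y_\tau(t)}\,\ee^{-2\pi i\ell_I(t-t_I)\langle\xi,v\rangle}\,dt\,d\tau .
\]
Let $\omega'=\min\{\omega,\lambda\}$. Applying $\omega'\partial_v$ or $\lambda\partial_{v^\perp}$ multiplies the integrand by a function whose $n$-th derivative in $t$ is $O(\omega^n)$. For $|\xi|\le\lambda$, the same bounds hold for $\ee^{-2\pi i\xi_1y_\tau}$. Both operators act boundedly on $M$. Finally, $1+|\langle\xi,v\rangle|/\omega\asymp1+|\langle\xi,v\rangle|/\omega'$ on $\cC_j$. Integrating by parts $2K$ times in $t$, we obtain the hypothesis of Lemma~\ref{lem:needle} for $M(D)u_I$, with parameters $\omega'$ and $A_I\lesssim\int_IB$.

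By H\"older's inequality, $\sum_IA_I^q\lesssim\omega^{1-q}\|B\|_2^q$. With $m=\omega\omega'\lambda^{-\alpha}\le\omega^2\lambda^{-\alpha}$ we conclude that
\[
\|\theta_j(M(D)u)\|_q^q\lesssim m\big(\lambda^{1+\alpha}\omega^{-2}\|B\|_2^2\big)^{q/2}\le m\big(\lambda\|B\|_2^2/m\big)^{q/2}.\qedhere
\]
\end{proof}

The last lemma is needed only for $\beta<1$. A function is a \emph{bump adapted to a rectangle} if, after the rectangle is rescaled to the unit square, it lies in a fixed bounded subset of $C_c^\infty(\R^2)$.

\begin{lemma}\label{lem:bump}
Let $\Lambda\ge1$ and $\Lambda^{\alpha_+}\le\omega\le\Lambda$. If $u$ is a bump adapted to a rectangle of size $\omega^{-1}\times\Lambda^{-1}$, then $\|\theta(u)\|_1\lesssim\Lambda^{-(1+\alpha)/2}$.
\end{lemma}

\begin{proof}
Let $x_0$ be the centre of the rectangle and $v$ the direction of its long side. Then $\Lambda\omega F$ is a Schwartz function of $(\langle\xi,v\rangle/\omega,\langle\xi,v^\perp\rangle/\Lambda)$, with uniform bounds. We apply Lemma~\ref{lem:needle} with $q=1$.

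For $\lambda\le\Lambda$, use the parameter $\min\{\omega,\lambda\}$ and $A\lesssim(\Lambda\omega)^{-1}$. This gives
\[
\|\theta_j(u)\|_1\lesssim\min\{1,\lambda/\omega\}\,\lambda^{(1-\alpha)/2}\Lambda^{-1}.
\]
The sum over these scales is $\lesssim\Lambda^{-(1+\alpha)/2}$. This includes the case $\alpha=1$, where $\omega=\Lambda$.

For $\lambda>\Lambda$, use the parameter $\omega\lambda/\Lambda\in[\lambda^\alpha,\lambda]$. On $\cC_j$ the argument of the Schwartz function has size $\gtrsim\lambda/\Lambda$. So $A\lesssim(\Lambda\omega)^{-1}(\Lambda/\lambda)^n$ for every $n$, and these scales contribute $\lesssim\Lambda^{-(1+\alpha)/2}$ as well.
\end{proof}

\subsection{Approximation Guarantees}

In this subsection $\omega,\eta,\Lambda$ range over $1,2,4,\dots$. Let $g\in C^\gamma(\R^2)$ and $E\in C^\beta(\R)$ have norms $O(1)$ and supports in fixed balls. Let $g_\omega$ and $E_\omega$ be their convolutions, at scale $1/\omega$, with fixed kernels in $C_c^\infty$. The kernels have integral one and vanishing moments of orders $1,\dots,\lceil\beta+\gamma\rceil+2$. By Taylor's formula,
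\begin{equation}\label{eq:moll}
|\partial^\ba(g_{2\omega}-g_\omega)|\lesssim\omega^{|\ba|-\gamma},\qquad|\partial^\ba g_\omega|\lesssim\omega^{(|\ba|-\gamma)_+},
\end{equation}
and the same holds for $E$ with $\beta$ in place of $\gamma$. Put
\[
d_\omega=\omega^\beta\sum_{n\le2K}\omega^{-n}\|(E_{2\omega}-E_\omega)^{(n)}\|_2\lesssim1 .
\]
If $\beta=2$, then moreover
\begin{equation}\label{eq:square}
\sum_\omega d_\omega^2\lesssim\|E''\|_2^2\lesssim1 .
\end{equation}
Indeed, $\omega^{2-n}(E_{2\omega}-E_\omega)^{(n)}$ arises from $E''$ by a multiplier of size $O(\min\{|\xi|/\omega,\omega/|\xi|\})$.

\begin{prop}\label{prop:graph}
Let $f=g\chi_{\{x_1<E(x_2)\}}$ and $a\in[\alpha_+,1]$. Assume either that $E=0$, or that $\beta\ge1$ and $a\ge1/\beta_*$. For $j\ge1$ let $\omega_0$ be the least power of two with $\omega_0\ge\lambda^a$. Then $\theta_j(f)$ is a sum of sequences of the following types:
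\begin{itemize}
\item[(I)] one of type $(\lambda^{2+\alpha_-},\lambda^{-2\gamma})$;
\item[(II)] one of type $(\lambda^{2a-\alpha},\lambda^{-1})$;
\item[(III)] for each $\omega\in[\omega_0,2\lambda]$, one of type $(\omega^2\lambda^{-\alpha},\lambda^{-1}\omega^{-2\gamma})$;
\item[(IV)] for each $\omega\ge\omega_0$, one of type $(\omega\min\{\omega,\lambda\}\lambda^{-\alpha},\lambda d_\omega^2\omega^{-2\beta})$.
\end{itemize}
The terms \textup{(IV)} are absent if $E=0$.
\end{prop}

\begin{proof}
Write $\chi_\omega=\chi_{\{x_1<E_\omega(x_2)\}}$. In $L^2$ we have
\begin{equation}\label{eq:tele}
f=g_{\omega_0}\chi_{\omega_0}+\sum_{\omega\ge\omega_0}(g_{2\omega}-g_\omega)\chi_\omega+\sum_{\omega\ge\omega_0}g_{2\omega}(\chi_{2\omega}-\chi_\omega).
\end{equation}
If $E\ne0$ and $\omega\ge\omega_0$, then $\omega^{\beta_*}\ge\lambda$. So in all cases
\[
|E_\omega'|\lesssim1,\qquad|E_\omega^{(n)}|\lesssim\omega^n/\lambda\ \ (n\ge2),\qquad|(E_{2\omega}-E_\omega)^{(n)}|\lesssim\omega^n/\lambda\ \ (n\ge0).
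\]
Also $|E_\omega^{(n)}|\lesssim\omega^{n-1}$ for $n\ge1$.

A term of the last sum in \eqref{eq:tele} equals $\int_0^1b_\tau\delta_{h_\tau}d\tau$, where
\[
h_\tau=E_\omega+\tau(E_{2\omega}-E_\omega),\qquad b_\tau(t)=g_{2\omega}(h_\tau(t),t)\,(E_{2\omega}-E_\omega)(t).
\]
The $n$-th derivative of $g_{2\omega}(h_\tau(t),t)$ is $O(\omega^n)$. So Lemma~\ref{lem:curve} applies with $\|B\|_2\lesssim d_\omega\omega^{-\beta}$ and gives (IV).

The other terms have the form $G\chi_\omega$ with $G$ smooth. Suppose first that $\omega\le2\lambda$, and write $h=E_\omega$. For $\xi\ne0$ we use the identities
\[
\widehat u=\sum_{l=1}^2\frac{\xi_l}{2\pi i|\xi|^2}\widehat{\partial_lu},\qquad
\begin{aligned}
\partial_1(G\chi_\omega)&=(\partial_1G)\chi_\omega-G(h(t),t)\,\delta_h,\\
\partial_2(G\chi_\omega)&=(\partial_2G)\chi_\omega+G(h(t),t)h'(t)\,\delta_h .
\end{aligned}
\]
Fix an integer $n_0>\gamma$ and iterate $n_0$ times. On $\cC_j$, the function $G\chi_\omega$ then has the same Fourier transform as a finite sum of terms
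\[
\lambda^{-1-|\ba|}M(D)\big[(\partial^\ba G)(h(t),t)\,b(t)\,\delta_h\big]\quad(|\ba|<n_0),\qquad
\lambda^{-n_0}M(D)\big[(\partial^\ba G)\chi_\omega\big]\quad(|\ba|=n_0),
\]
with admissible multipliers $M$ and with $b\in\{1,h'\}$.

Apply Lemma~\ref{lem:curve}, with data independent of $\tau$, to the terms of the first kind. For $G=g_{\omega_0}$ we have $B\lesssim\lambda^{-1}$, which gives (II). For $G=g_{2\omega}-g_\omega$ we have $B\lesssim\lambda^{-1}\omega^{-\gamma}$, which gives (III).

By \eqref{eq:moll} and Lemma~\ref{lem:iso}(i), the terms of the second kind have type $(\lambda^{2+\alpha_-},\lambda^{-2\gamma}(\omega/\lambda)^{2(n_0-\gamma)})$. For $\omega>2\lambda$, the same lemma shows directly that $(g_{2\omega}-g_\omega)\chi_\omega$ contributes a sequence of type $(\lambda^{2+\alpha_-},\omega^{-2\gamma})$. Summing these two geometric series gives (I).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} for $\beta\ge1$]
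Near a boundary point of $\mathcal D\in\text{\sc Star}^\beta(\nu)$, take the radial direction as $x_1$-axis and apply the inverse function theorem. Since $\rho/\rho_0$ is bounded in $C^\beta$ and $\rho_0\ge\nu^{-1}$, the boundary is a graph with uniformly bounded $C^\beta$-norm on a disc of fixed radius. A partition of unity therefore writes a cartoon as a sum of $O(1)$ functions as in Proposition~\ref{prop:graph}, in suitable coordinates. For the smooth pieces we take $E=0$ and place the edge outside the support. Since $t_{N+N'}(\mathbf c+\mathbf c')\le t_N(\mathbf c)+t_{N'}(\mathbf c')$, it suffices to treat one such function. We may also treat the four families separately. Scale $0$ has type $(1,1)$ by Lemma~\ref{lem:iso}.

Take $a=\max\{\alpha,1/\beta_*\}>0$, so that $2a-\alpha=1/r_{\rm e}$. As $j$ varies, the terms (I) form a chain with $em^r\lesssim1$, because $r\le r_{\rm s}$. The same holds for (II), because $r\le r_{\rm e}$.

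Write $\omega=2^i\omega_0$, so that $\omega^2\lambda^{-\alpha}\asymp4^i\lambda^{1/r_{\rm e}}$. For (III) we have
\[
em^r\lesssim\omega_0^{-2\gamma}4^{-i(\gamma-r)}\le\lambda^{-2a\gamma}.
\]
There are $O(j)$ such terms at scale $j$, so (S) applies with each term as its own chain.

For (IV) we enlarge $m$ to $\omega^2\lambda^{-\alpha}$. For each fixed $i$ we obtain a chain with
\[
em^r\lesssim\lambda^2\omega_0^{-2\beta}4^{-i(\beta-r)}\le4^{-i(\beta-r)}.
\]
If $r<\beta$, then (S) finishes the proof.

The equality $r=\beta$ holds precisely when $1\le\beta\le2$, $\alpha=1/\beta$ and $\gamma\ge\beta$. For $\alpha=\beta=1$ we keep the original value $m=\omega$ in (IV). Then $em\lesssim\lambda/\omega\le2^{-i}$, and (S) applies again.

Finally let $1<\beta\le2$, $\alpha=1/\beta$ and $r=\beta$. Let $\mathbf c_j$ be the sum of the terms (IV) at scale $j$. Each of them has $m=\omega^2\lambda^{-\alpha}$ and $em^\beta=d_\omega^2$. For $n\ge2$ put $\mu_{j,\omega}=\min\{m/n,n/m\}^\delta$. The sums of $\mu_{j,\omega}$ over $j$ alone and over $\omega$ alone are bounded. Lemma~\ref{lem:sum} and H\"older's inequality give
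\[
t_n(\mathbf c_j)^2\lesssim n^{-\beta}\sum_\omega d_\omega^2\mu_{j,\omega}.
\]
We also have $\|\mathbf c_j\|_2\lesssim\sum_{\omega\ge\omega_0}\lambda^{1/2}\omega^{-\beta}\lesssim\lambda^{-1/2}$.

Keep $n$ entries at each of the $O(\log n)$ scales with $\lambda\le n^\beta$, and none at the other scales. Different scales have disjoint index sets, so the squared tail is
\[
\lesssim n^{-\beta}\Big(1+\sum_{j:\,\lambda_j\le n^\beta}\sum_\omega d_\omega^2\mu_{j,\omega}\Big).
\]
The double sum is $O(\log n)$. For $\beta=2$ it is $O(1)$ by \eqref{eq:square}. Choosing $n\asymp N/\log N$ gives the asserted bounds.
\end{proof}

This argument uses only the local graph property of the boundary. With $\beta=\gamma=3$ it therefore also proves the upper bound in Theorem~\ref{thm:smooth}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} for $\beta<1$]
Here $r\le\beta<1$, so $q=1$. Write $g=\sum_\eta G_\eta$, where $G_1=g_1$ and $G_\eta=g_\eta-g_{\eta/2}$, so that $|\partial^\ba G_\eta|\lesssim\eta^{|\ba|-\gamma}$. By Lemma~\ref{lem:iso}(ii), the sequences $\theta(G_\eta)$ form a chain of types $(\eta^{2+\alpha_-},\eta^{-2\gamma})$. Thus (S) handles the smooth part of a cartoon. It remains to consider $g\chi_{\mathcal D}$. We may assume that $\mathcal D$ meets $\supp g$, and we place the origin at the centre of $\mathcal D$.

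Let $\rho_\Lambda$ be the mollification of $\rho$ at scale $1/\Lambda$ with a nonnegative kernel. Then
\[
\rho_\Lambda\ge\nu^{-1},\qquad|\rho-\rho_\Lambda|\lesssim\Lambda^{-\beta},\qquad|\rho_\Lambda^{(n)}|\lesssim\Lambda^{n-\beta}\quad(n\ge1).
\]
Choose $H\in C^\infty(\R)$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[\frac1{2\nu},\infty)$. Put
\[
X_\Lambda(x)=H\big(\Lambda^\beta(\rho_\Lambda(\arg x)-|x|)\big),\qquad Y_\Lambda=X_{2\Lambda}-X_\Lambda .
\]
Then $X_\Lambda=1$ for $|x|\le\frac1{2\nu}$, and $|\partial^\ba X_\Lambda|\lesssim\Lambda^{|\ba|}$. The functions $Y_\Lambda$ and $\chi_{\mathcal D}-X_\Lambda$ vanish unless $\big||x|-\rho(\arg x)\big|\lesssim\Lambda^{-\beta}$. Hence, in $L^2$,
\[
g\chi_{\mathcal D}=\sum_\eta G_\eta X_\eta+\sum_\eta\sum_{\Lambda\ge\eta}G_\eta Y_\Lambda .
\]
The first sum again gives a chain of types $(\eta^{2+\alpha_-},\eta^{-2\gamma})$.

A smooth angular partition of unity splits $Y_\Lambda$ into $O(\Lambda)$ pieces, supported in sectors of aperture $1/\Lambda$. Consider a sector with central angle $\varphi$ and direction $v$, and use the coordinates $y$ given by
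\[
x=\rho(\varphi)v+\Lambda^{-\beta}y_1v+\Lambda^{-1}y_2v^\perp .
\]
On the support of the piece we have $|y|\lesssim1$ and $|x|\gtrsim1$. There the functions $\Lambda(\arg x-\varphi)$ and $\Lambda^\beta(|x|-\rho(\varphi))$ have bounded $y$-derivatives of all orders. The function $z\mapsto\Lambda^\beta(\rho_\Lambda(\varphi+z/\Lambda)-\rho(\varphi))$ has bounded derivatives as well. So each piece is a bump adapted to a radial rectangle of size $\Lambda^{-\beta}\times\Lambda^{-1}$.

For $\eta\le\Lambda$ put $\omega=\max\{\Lambda^\alpha,\Lambda^\beta,\eta\}$, which need not be a power of two. It satisfies
\[
\Lambda^{\alpha_+}\le\omega\le\Lambda,\qquad\omega\le\Lambda^{\max\{\alpha,\beta\}}\eta^{1-\beta}.
\]
Cutting the rectangles smoothly into lengths $1/\omega$, we write $\eta^\gamma G_\eta Y_\Lambda$ as a sum of $O(\omega\Lambda^{1-\beta})$ bumps adapted to rectangles of size $\omega^{-1}\times\Lambda^{-1}$. Lemma~\ref{lem:bump} gives
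\[
\|\theta(G_\eta Y_\Lambda)\|_1\lesssim\eta^{-\gamma}\,\omega\,\Lambda^{1-\beta-(1+\alpha)/2}\le\eta^{1-\beta-\gamma}\Lambda^{(1+|\alpha-\beta|-\beta)/2}.
\]
Also $\|G_\eta Y_\Lambda\|_2^2\lesssim\eta^{-2\gamma}\Lambda^{-\beta}$. So this sequence has type
\[
(m,e)=\big(\eta^{2-2\beta}\Lambda^{1+|\alpha-\beta|},\ \eta^{-2\gamma}\Lambda^{-\beta}\big).
\]
For each $\eta$ these sequences form a chain in $\Lambda$. Since $r\le r_{\rm e}$ and $r\le\gamma$, we have $em^r\le\eta^{-2\gamma+2r(1-\beta)}\le\eta^{-2\beta\gamma}$. An application of (S) completes the proof.
\end{proof}

\section{Images with Straight Edges}\label{sec:straight}

Let $\str$ be the class of functions $f_1+f_2\chi_{\mathcal H}$, where $\mathcal H$ is a half-plane and $f_1,f_2$ are supported in $[-1,1]^2$ with $C^\gamma$-norm at most $\nu$. The next theorem removes the logarithm and the restrictions on $\alpha$ and $\gamma$ from \cite[Thm.~4.1]{Sch16}, and adds the matching lower bound.

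\begin{theorem}\label{thm:straight}
Let $\alpha\le1$ and $s,\gamma,\nu>0$. Put $r=\min\{1/|\alpha|,\ 2\gamma/(2+\alpha_-)\}$, where $1/0=\infty$. Then, with suprema taken over $f\in\str$,
\[
\sup\sigma_N(f)^2\asymp\sup\|f-f_N\|_2^2\asymp\sup t_N(\theta(f))^2\asymp N^{-r}.
\]
\end{theorem}

\begin{proof}
For the upper bound use Proposition~\ref{prop:graph} with $E=0$ and $a=\alpha_+$, so that $2a-\alpha=|\alpha|$. The terms (I) form a chain with $em^r\lesssim1$. So do the terms (II) if $\alpha\ne0$. If $\alpha=0$, they have $em^r=\lambda^{-1}$, which is summable in the sense of (S). For (III), with $\omega=2^i\omega_0$,
\[
em^r\lesssim\lambda^{|\alpha|r-1-2\gamma\alpha_+}\,4^{-i(\gamma-r)}.
\]
If $\alpha\ge0$, this is at most a fixed negative power of $\lambda$, and there are $O(j)$ terms at scale $j$. If $\alpha<0$, then $r<\gamma$, and each $i$ gives a chain with $em^r\lesssim4^{-i(\gamma-r)}$. In all cases (S) applies.

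Lemma~\ref{lem:lowsmooth} gives the lower bound $N^{-r_{\rm s}}$. For $\alpha\ne0$ we also test with $f=w(x_1)w(x_2)\chi_{\{x_1\ge0\}}$, where $w$ is a bump as before with $w(0)>0$. For large $|\xi_1|$ we have $|\widehat f(\xi)|\asymp|\widehat w(\xi_2)|/|\xi_1|$.

Let $\cJ$ consist of the wedges at a large scale $j$ whose sectors meet the half-strip $\{\xi_1>0,\ \frac12\le\xi_2\le1\}$. These sectors cover a part of the half-strip of area $\gtrsim\lambda$. For $\alpha>0$, the sector of $(j,0)$ does this alone. For $\alpha<0$, the angle along a horizontal line sweeps out an interval of length $\asymp1/\lambda$, which is large compared with $\varphi_j$, and we argue as in Lemma~\ref{lem:ripple}. By \eqref{eq:sup}, $\|P_Jf\|_\infty\lesssim\min\{1,\lambda^\alpha\}$ for $J\in\cJ$. Thus \eqref{eq:test} holds with $e=\lambda^{-1}$ and $m=\lambda^{|\alpha|}$, which gives $N^{-1/|\alpha|}$.
\end{proof}

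\section{Discussion and Extension}\label{sec:disc}

For $\gamma=\beta$, each regularity has a unique best scaling, namely
\[
\alpha_\beta=\min\{\beta,1/\beta_*\}.
\]
A deviation from it increases $1/r$ by $|\alpha-\alpha_\beta|/\min\{\beta,1\}$. The reason is that an atom of the best shape at frequency $\lambda$ is spread over about $\lambda^{|\alpha-\alpha_\beta|}$ $\alpha$-curvelets. A similar count underlies the embeddings between $\alpha$-shearlet smoothness spaces in \cite{VP17}.

As $\beta$ decreases from $2$ to $1$, the best atoms become isotropic. Below $\beta=1$ they become elongated again, and they now point across the edge, along its teeth. The choice $\alpha=\beta$ then attains the benchmark $N^{-\beta}$ with no logarithm, whereas $\alpha=1$ gives only $N^{-\beta/(2-\beta)}$.

Lemma~\ref{lem:rank} never uses that the translations lie on a lattice. All lower bounds therefore hold for the continuous dictionary $\{\Psi_J(\cdot-x):x\in\R^2,\ J\text{ arbitrary}\}$. So oversampling in space does not improve any of the rates.

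The exact order of the coefficient tails also transfers to other systems.

\begin{cor}
Let $R(N)=N^{-r}(\log N)^p$ be the rate for one of the classes in Theorems~\ref{thm:main} and~\ref{thm:straight}, with $p=0$ in the latter case. Let $\{\phi_i\}$ be a frame for $L^2(\R^2)$. Assume that the matrix $(\langle\psi_{J,k},\phi_i\rangle)$ and its transpose are bounded on $\ell^q$ for some $q\in(0,1]$ with $q<2/(1+r)$. Then the following hold, with suprema over the class.
\begin{itemize}
\item[(i)] $\sup_ft_N\big((\langle f,\phi_i\rangle)_i\big)^2\lesssim R(N)$.
\item[(ii)] No family of expansions $f=\sum_ic_i(f)\phi_i$, with coefficients bounded in $\ell^2$, satisfies $\sup_ft_N\big((c_i(f))_i\big)^2=o(R(N))$.
\end{itemize}
\end{cor}

\begin{proof}
Let $T$ be bounded on $\ell^2$ and on $\ell^q$, and let $2^n\le N<2^{n+1}$. Split a sequence $\mathbf c$ into its $2^n$ largest entries and the rest. Estimate the $\ell^q$-norm of the first part on dyadic blocks of its decreasing rearrangement, and argue as in Lemma~\ref{lem:sum}. This gives
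\[
t_N(T\mathbf c)^q\lesssim N^{q/2-1}\Big(\|\mathbf c\|_2^q+\sum_{l\le n}2^{l(1-q/2)}t_{2^l}(\mathbf c)^q\Big).
\]
Since $1-q/2>rq/2$, the operator $T$ preserves both $t_N^2=O(R(N))$ and $t_N^2=o(R(N))$. The analysis coefficients $\langle f,\phi_i\rangle$ are the image of $\theta(f)$ under one of the two matrices, which proves (i). The sequence $\theta(f)$ is the image of $(c_i(f))_i$ under the adjoint matrix. So the failure of (ii) would contradict the lower bounds for $t_N(\theta(f))$.
\end{proof}

For $\alpha\in[0,1]$, the matrix hypothesis holds for frames of $\alpha$-molecules of sufficiently high order whose parametrization is consistent with that of $\curvesys$ \cite[Thm.~5.6]{GKKS16b}. This includes $\alpha$-shearlet frames with suitable generators; see \cite[Sec.~5]{Sch16}. The results above concern $\alpha$-scaled systems. They do not address the separate question in \cite{Sch16} of whether a frame of a different kind can surpass $N^{-2}$ for $\beta>2$.

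\end{document}
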